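\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fas}{\mathsf{fas}}
\newcommand{\fvs}{\mathsf{fvs}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\col}{\mathsf{col}}

\title{Fixing Nearly Acyclic Tournaments:\\ Tight Bounds for Feedback Arcs and Feedback Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Tournament Fixing} asks whether a single-elimination tournament with known match outcomes can be seeded so that a chosen player wins. The fastest known algorithms for nearly acyclic inputs take time $2^{O(k\log k)}n^{O(1)}$, whether $k$ is the feedback arc set number or the smaller feedback vertex set number. We determine the optimal dependence on both parameters under the Exponential Time Hypothesis. For feedback arcs, we give a deterministic $2^{O(k)}n^{O(1)}$-time algorithm and rule out time $2^{o(k)}n^{O(1)}$. For feedback vertices, we rule out time $2^{o(k\log k)}n^{O(1)}$. We also show that the feedback vertex set number, unlike the feedback arc set number, admits no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
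\end{abstract}

\section{Introduction}

Single-elimination (SE) tournaments decide championships in many sports and also model voting by successive pairwise comparisons. The $n$ players, where $n$ is a power of two, are placed on the leaves of a complete binary tree. This placement is the \emph{seeding}. Every inner node is a match between the winners of its two subtrees. We consider the deterministic model, in which a tournament digraph $T$ has an arc from $u$ to $v$ exactly when $u$ beats $v$.

The winner can depend on the seeding, and the algorithmic study of this dependence goes back to \citet{Vu} and \citet{VW}. Its central problem is \textsc{Tournament Fixing} (TF): given $T$ and a player $v^*$, is there a seeding under which $v^*$ wins? \citet{Aziz} proved that TF is NP-complete. The problem is trivial when $T$ is acyclic, and real competitions often follow a ranking with few exceptions. Much work has therefore measured the input by its distance from acyclicity. The \emph{feedback arc set number} $\fas(T)$ and the \emph{feedback vertex set number} $\fvs(T)$ are the least numbers of arcs and of vertices, respectively, whose deletion makes $T$ acyclic. Always $\fvs(T)\le\fas(T)$.

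For $k=\fas(T)$, \citet{Aziz} gave a polynomial-time algorithm for each fixed $k$. \citet{RS} obtained time $2^{O(k^2\log k)}n^{O(1)}$, \citet{Greedy} improved this to $2^{O(k\log k)}n^{O(1)}$, and \citet{Succinct} found a polynomial kernel. \citet{Zehavi} then achieved time $2^{O(k\log k)}n^{O(1)}$ for $k=\fvs(T)$. These remain the best bounds; see \citet{Liu} for a recent account and for other parameters. Under the Exponential Time Hypothesis (ETH), the reduction of \citet{Aziz} excludes time $2^{o(n)}$, which does not explain the factor $\log k$. This leaves three questions. Can TF be solved in single-exponential time in $\fas$? Can it be solved in single-exponential time in $\fvs$? Does it have a polynomial kernel in $\fvs$?

\paragraph{Our contributions.}
We answer the first question positively and, under standard assumptions, the other two negatively (see Table~\ref{tab}).

\begin{table}[ht]
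\centering
\begin{tabular}{|l|l|l|}
\hline
 & $k=\fas(T)$ & $k=\fvs(T)$\\
\hline
Algorithm & $2^{O(k)}n^{O(1)}$ (Theorem~\ref{thm:alg}) & $2^{O(k\log k)}n^{O(1)}$ \citep{Zehavi}\\
Excluded by ETH & $2^{o(k)}n^{O(1)}$ (Theorem~\ref{thm:eth}) & $2^{o(k\log k)}n^{O(1)}$ (Theorem~\ref{thm:eth})\\
Polynomial kernel & yes \citep{Succinct} & no (Theorem~\ref{thm:kernel})\\
\hline
\end{tabular}
\caption{The complexity of TF. The kernel lower bound assumes $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$.}
\label{tab}
\end{table}

\smallskip\noindent\textbf{Running time lower bounds:}
We show that Zehavi's algorithm is optimal under ETH, up to the constant in the exponent. The reduction uses each feedback vertex as a register, whose value is the number of matches for which it still needs an opponent. With $O(N/\log N)$ registers we can check a sparse formula on $N$ variables. A simpler setting of the same construction gives the lower bound for $\fas$.

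\smallskip\noindent\textbf{Kernel lower bound:}
TF parameterized by $\fvs$ is hard for the class WK[1] of \citet{WK}. This excludes polynomial kernels unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Under the conjecture made in that paper, it also excludes polynomial Turing kernels.

\smallskip\noindent\textbf{Algorithm:}
We solve TF in time $2^{O(\fas(T))}n^{O(1)}$. The earlier fixed-parameter algorithms enumerate templates that describe where the players involved in upsets sit in the solution. We work one round at a time instead. The upsets cut the ranking into $O(\fas(T))$ classes, and we prove that every yes-instance has a winning seeding in which each round almost halves every class. Few states per round then suffice.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:hard} proves the lower bounds and Section~\ref{sec:alg} gives the algorithm; the two can be read independently. Section~\ref{sec:future} lists open questions.

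\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two unless indicated, and $[m]=\{1,\dots,m\}$. We write $\mathbf 1[\cdot]$ for the indicator of a statement. In an acyclic tournament, a player is \emph{stronger} than the players it beats.

\paragraph{Binomial arborescences.}
All trees are rooted, with arcs directed from parent to child. A vertex counts as its own descendant.

\begin{definition}
A \emph{binomial arborescence} (BA) of \emph{height} $h\ge0$ is a tree whose root has exactly $h$ children, and these are the roots of BAs of heights $0,\dots,h-1$. For a vertex $v$ of a BA $H$, its height $\hgt_H(v)$ is the height of the subtree rooted at $v$. An \emph{SBA} of $T$ is a BA that is a spanning subgraph of $T$.
\end{definition}

A BA of height $h$ has $2^h$ vertices, and $2^{h-j}$ of them have height at least $j$, for $0\le j\le h$. The height of a vertex equals its number of children.

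\begin{proposition}[\citealp{VW}]\label{prop:sba}
$(T,v^*)$ is a yes-instance of TF if and only if $T$ has an SBA rooted at $v^*$.
\end{proposition}

In particular, any $2^h$ players that induce an acyclic tournament span a BA rooted at the strongest of them. We use this fact without further mention.

\paragraph{Sources of hardness.}
The first statement combines the sparsification lemma with the standard way of bounding occurrences.

\begin{proposition}[\citealp{IPZ,Tovey}]\label{prop:eth}
Under ETH, satisfiability of $N$-variable CNF formulas with at most three literals per clause and at most three occurrences per variable cannot be decided in time $2^{o(N)}$.
\end{proposition}

A \emph{polynomial compression} maps an instance, in polynomial time, to an equivalent instance of some fixed language, of size polynomial in the parameter. Polynomial kernels are a special case. A \emph{polynomial parameter transformation} is a polynomial-time reduction that increases the parameter at most polynomially. It transfers both WK[1]-hardness and the absence of a polynomial compression.

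\begin{proposition}[\citealp{WK,BJK}]\label{prop:clique}
Deciding whether a $\nu$-vertex graph has a clique of size $\kappa$, parameterized by $\kappa\log\nu$, is \textup{WK[1]}-complete. It has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
\end{proposition}

The second part holds because disjoint union is an OR-cross-composition.

\section{Hardness Results for TF}\label{sec:hard}

Our reductions pass through a variant with several roots, which we call \textsc{Forest Fixing}. The input is a tournament $D$, distinct players $\rho_1,\dots,\rho_q$, and integers $h_1,\dots,h_q\ge0$ with $\sum_i2^{h_i}=|V(D)|$. The task is to decide whether $D$ contains vertex-disjoint BAs of heights $h_1,\dots,h_q$ rooted at $\rho_1,\dots,\rho_q$, respectively.

We reduce this variant to TF by attaching $D$ to a frame that can be played in essentially one way. A rigid frame also appears in the NP-hardness proof of \citet{Aziz}. Ours must in addition have a small feedback vertex set and work for every $D$.

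\begin{lemma}[Frame lemma]\label{lem:frame}
Given an instance of \textsc{Forest Fixing} with $h=\max_ih_i$, one can construct in polynomial time an equivalent instance $(T,v^*)$ of TF with $n\le8q2^h$ players such that
\[
\fvs(T)\le\fvs(D)+3q\qquad\text{and}\qquad\fas(T)\le\fas(D)+n.
\]
\end{lemma}

\begin{proof}
Let $B$ be a BA of height $h+2+\lceil\log q\rceil$ on new vertices, with root $v^*$. It has at least $q$ and fewer than $2q$ vertices of height at least $h+2$. Choose $q$ of them, $u_1,\dots,u_q$. Let $p_i$ be the child of $u_i$ of height $h_i+1$, and let $z_i$ be the highest child of $p_i$, which has height $h_i$. The subtrees rooted at $p_1,\dots,p_q$ are disjoint. Delete the subtrees rooted at $z_1,\dots,z_q$, and let $\Phi$ be the set of remaining vertices.

The \emph{skeleton} consists of $p_1,\dots,p_q$ and all vertices of height at least $h+2$. It has fewer than $3q$ vertices and is closed under taking parents. The rest of $\Phi$ therefore splits into full subtrees of $B$ hanging from the skeleton, which we call \emph{blocks}. A \emph{unit} is a block or a single skeleton vertex, and its \emph{head} is its topmost vertex. The \emph{designated children} of a skeleton vertex are its children in $B$, with $z_i$ replaced by $\rho_i$.

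List the units in the order in which a depth-first search of $B$ first reaches them, visiting children by increasing height. Since $z_i$ is the highest child of $p_i$, all lower siblings of a head are heads of earlier units. Order $\Phi$ by strength so that later units are stronger and the head of a block is its strongest player.

The tournament $T$ has vertex set $\Phi\cup V(D)$ and contains $D$. Every skeleton vertex beats its designated children. In all remaining pairs, a player of $D$ beats a player of $\Phi$, and the stronger of two players of $\Phi$ wins. Then $n=|V(B)|\le 8q2^h$. If we delete the skeleton, or the fewer than $n$ arcs to designated children, all remaining cycles lie in $D$. This proves the two bounds.

A solution for $D$, together with the arcs to designated children and a BA on each block, forms an SBA of $T$ rooted at $v^*$. Conversely, let $H$ be any SBA of $T$ rooted at $v^*$. We prove the following for every unit $U$ with head $y$, by induction along the list.
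\begin{enumerate}
\item[(i)] $\hgt_H(y)=\hgt_B(y)$.
\item[(ii)] If $y$ is a skeleton vertex, its children in $H$ are its designated children. If $U$ is a block, the set of descendants of $y$ in $H$ is $U$.
\end{enumerate}
Let $j=\hgt_B(y)$. First, $\hgt_H(y)\ge j$. This is clear for $y=v^*$. Otherwise, by induction, the $j$ lower siblings of $y$ in $B$ are also its siblings in $H$, where they occupy the heights $0,\dots,j-1$.

Next, by induction, every player of an earlier unit is $v^*$ or has its parent in $H$ in an earlier unit. So no such player is a child of a player of $U$. Outside the earlier units, a skeleton vertex $y$ beats only its $j$ designated children. Likewise, the players of a block $U$ beat only one another outside the earlier units, and $|U|=2^j$. In both cases $\hgt_H(y)\ge j$ forces (i) and (ii).

Thus $\rho_i$ is a child of $p_i$ in $H$, and the only height left for it is $h_i$. Every player of $\Phi\setminus\{v^*\}$ has its parent in $\Phi$. Hence the subtrees of $H$ rooted at $\rho_1,\dots,\rho_q$ lie in $D$ and are disjoint. Proposition~\ref{prop:sba} completes the proof.
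\end{proof}

\subsection{Lower Bounds on the Running Time}

When the roots form a feedback vertex set, \textsc{Forest Fixing} can express the following one-player game.

\begin{definition}[Halving game]
A \emph{halving game} consists of a set $R$ of \emph{registers} with initial integer \emph{levels} $h_f\ge0$ for $f\in R$, nonempty \emph{moves} $S_1,\dots,S_m\subseteq R$ where $m=\sum_fh_f$, and \emph{bounds} $t_1,\dots,t_m\in\mathbb Z\cup\{\infty\}$. A \emph{play} chooses, for $i=1,\dots,m$, a register $f_i\in S_i$ and lowers its level by one. A register at level $r$ has \emph{mass} $2^r$, and $M_i$ denotes the total mass after $i$ moves. The play is \emph{successful} if all registers end at level $0$ and $M_i\le t_i$ for all $i\in[m]$.
\end{definition}

\begin{lemma}\label{lem:game}
Given a halving game with $q$ registers and levels at most $h$, one can construct an instance $(T,v^*)$ of TF that is a yes-instance if and only if the game has a successful play. It has $n\le8q2^h$ players, $\fvs(T)\le4q$, and $\fas(T)\le n+\sum_i|S_i|$. The construction takes time polynomial in $2^h$ and the size of the game.
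\end{lemma}

\begin{proof}
In a successful play each move lowers the mass by at least one, and $M_m=q$. So we may set $t_0=M_0$ and replace $t_i$ by $\min(t_i,t_{i-1}-1)$ for $i=1,\dots,m$ in turn. If now $t_m<q$, we output a two-player no-instance. Otherwise we set $t_m=q$.

We build an instance of \textsc{Forest Fixing} whose roots are the registers, with heights $h_f$. The other players form an acyclic tournament, listed from strongest to weakest as
\[
a_1,\ Z_1,\ a_2,\ Z_2,\ \dots,\ a_m,\ Z_m,
\]
where $a_i$ is one player and $Z_i$ is a set of $t_{i-1}-t_i-1$ players. A root $f$ beats $a_i$ if $f\in S_i$, and it loses to all other non-roots. The roots are ordered acyclically among themselves. Let $A_i$ be the prefix of the list that ends with $Z_i$, so $|A_i|=M_0-t_i$. The resulting tournament $D$ has $M_0=\sum_f2^{h_f}$ players, $\fvs(D)\le q$, and $\fas(D)\le\sum_i|S_i|$. By Lemma~\ref{lem:frame}, it suffices to show that this instance is equivalent to the game.

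Suppose the required BAs exist. The roots have $m$ children in total, so these are exactly $a_1,\dots,a_m$. Let $f_i$ be the parent of $a_i$. This defines a play in which every register ends at level $0$. Each $a_j$ is the strongest player of its subtree, so $A_i$ is covered by the subtrees of $a_1,\dots,a_i$. If $e$ of these subtrees hang from $f$, they contain at most $2^{h_f-1}+\dots+2^{h_f-e}=2^{h_f}-2^{h_f-e}$ players. Summing over $f$ gives $M_0-t_i\le M_0-M_i$, so the play is successful.

Conversely, take a successful play. For each $i$, open a bin of capacity $M_{i-1}-M_i$ and put $a_i$ in it. For $i=1,\dots,m$ in turn, put the players of $Z_i$ into free places in the first $i$ bins. There is room, because these bins have total capacity $M_0-M_i\ge|A_i|$. At the end all bins are full, and bin $i$ spans a BA rooted at its strongest player $a_i$. The bins with $f_i=f$ have sizes $2^{h_f-1},\dots,2,1$. Making each $a_i$ a child of $f_i$ therefore gives the required BAs.
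\end{proof}

\begin{theorem}\label{thm:eth}
Assume ETH. Then TF cannot be solved
\begin{enumerate}
\item in time $2^{o(k\log k)}n^{O(1)}$ for $k=\fvs(T)$, nor
\item in time $2^{o(k)}n^{O(1)}$ for $k=\fas(T)$.
\end{enumerate}
\end{theorem}

For the first part we can afford only $O(N/\log N)$ registers, so we store $\Theta(\log N)$ constraints in one pair of \emph{counters}. Saving a logarithmic factor in the number of constraints also underlies the lower bound of \citet{KPW} for integer programs. We feed the counters through \emph{helper} registers, each of which is used many times. This reuse is the main difficulty. The bounds only ask for levels to be low, so a play could lower a helper in place of a counter and exploit the slack later. To prevent this, we color the counters and let every helper pass through the colors in increasing order. A move diverted from one color can then never be returned to it.

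\begin{proof}
Take a formula as in Proposition~\ref{prop:eth}, with no empty clause and no unused variable. Add two new variables to each clause, and replace the clause by the equation stating that exactly three of its literals are true. The resulting system is solvable if and only if the formula is satisfiable. Let $N$ be its number of variables, which is linear in the original number. There are at most $N$ equations, each has three to five literals, and each variable occurs one to three times. We build a halving game from the system, using integers $g,s\ge1$ and $\Lambda\ge0$ that we fix at the end.

\paragraph{Counters.}
Split the equations into at most $\lceil N/g\rceil$ \emph{groups} of at most $g$ equations, and put $\Delta=6^g$. In a group $G$ with equations $E_0,\dots,E_{r-1}$, take $6^j$ \emph{copies} of each literal occurrence in $E_j$. Let $W_G$ be the total number of copies in $G$, and let $\tau_G=3\sum_{j<r}6^j$. Then $\tau_G\le W_G<\Delta$. By uniqueness of base-six expansions, an assignment satisfies all equations of $G$ if and only if it makes exactly $\tau_G$ of the copies true. Create two counters $c_G^1$ and $c_G^0$, with initial levels $\tau_G$ and $W_G-\tau_G$. Let $C$ be the initial total mass of all counters.

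\paragraph{Phases and helpers.}
Split the variables into $P=\lceil N/s\rceil$ \emph{batches} of at most $s$ variables. Batch $t$ is handled in \emph{phase} $t$. Our parameters will satisfy
\begin{equation}\label{eq:cond}
2^\Lambda>C\qquad\text{or}\qquad P=1.
\end{equation}
A group is \emph{active} in phase $t$ if it contains a variable of batch $t$. A group is active in at most $5g$ phases, and a phase has at most $3s$ active groups. So we can greedily choose colors $\col(G)\in[\chi]$, with $\chi=15gs$, such that groups active in a common phase have different colors.

For each integer $\beta$ with $1-P\le\beta\le\chi-1$, create a \emph{bank} of $\Delta$ pairs of helpers. We write a pair as $y=(y^0,y^1)$. Put $\lambda_t=\Lambda+3(P-t)$. All helpers start at level $\lambda_0$. In phase $t$, each active group $G$ uses bank $\col(G)-t$, and these banks are distinct. For every copy in $G$ whose variable lies in batch $t$, we \emph{reserve} a separate pair of that bank for this phase.

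\paragraph{Moves.}
Phase $t$ consists of the following steps. A \emph{test} is a finite bound, specified below, attached to the preceding move. All other bounds are $\infty$.
\begin{enumerate}
\item \emph{Guess.} For each reserved pair $y$, add the move $\{y^0,y^1\}$.
\item \emph{Check.} Perform the following sweep for $b=0$ and then for $b=1$. Go through the variables $x$ of batch $t$, and let $y_1,\dots,y_w$ be the pairs reserved for copies of $x$ or $\neg x$. Add the move $\{y_1^b\}$. Then, for $j=2,\dots,w$, add the move $\{y_j^{1-b}\}$, a test named $(b,x,j)$, and the move $\{y_j^b\}$. Finish $x$ with the move $\{y_1^{1-b}\}$.
\item \emph{Record.} For each reserved pair $y$ and each $b\in\{0,1\}$, add the move $\{y^b,c_G^{\ell(b)}\}$. Here $G$ is the group of the corresponding copy, and $\ell(b)$ is the truth value of that copy when its variable has value $b$.
\item \emph{Close.} For each helper $f$ outside the reserved pairs, add the move $\{f\}$ three times. If $t<P$, end the phase with a test.
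\end{enumerate}
After phase $P$, add the move $\{f\}$ a further $\Lambda$ times for each helper $f$. A reserved pair accounts for seven moves in its phase and any other pair for six. So the number of moves equals the sum of the initial levels, as required.

\paragraph{Honest plays and tests.}
Every assignment $\alpha$, satisfying or not, defines an \emph{honest play}. For a pair $y$ reserved for a variable $x$, this play chooses $y^{\alpha(x)}$ in Guess. In Record it chooses the counter when $b=\alpha(x)$ and the helper otherwise. Check lowers each reserved helper exactly twice, so every helper has level $\lambda_t$ after phase $t$. The play lowers $c_G^1$ once for each true copy in $G$ and $c_G^0$ once for each false copy.

\begin{claim}\label{cl:check}
Suppose all helpers start phase $t$ at level $\lambda_{t-1}$. Consider a test $(b,x,j)$ of this phase, and let $y_1^{\gamma_1}$ and $y_j^{\gamma_j}$ be the helpers chosen from $y_1$ and $y_j$ in Guess. The total mass of the helpers at this test is
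\[
\mu+2^{\lambda_{t-1}-b-2}\bigl(\mathbf 1[\gamma_1=b]-\mathbf 1[\gamma_j=b]\bigr),
\]
where $\mu$ depends on the test but not on the play.
\end{claim}

\begin{proof}
After Guess, each reserved pair has the two levels $\lambda_{t-1}$ and $\lambda_{t-1}-1$. In every pair other than $y_1$ and $y_j$, both helpers have since been lowered equally often, so the mass of the pair does not depend on the play. Put $\lambda=\lambda_{t-1}-b$. The pair $y_1$ has levels $\lambda$ and $\lambda-2$ if $\gamma_1=b$, and otherwise both its levels are $\lambda-1$. Its mass is thus $2^{\lambda-2}(4+\mathbf 1[\gamma_1=b])$. By symmetry, $y_j$ has mass $2^{\lambda-2}(5-\mathbf 1[\gamma_j=b])$.
\end{proof}

Hence at each test, including those in Close, all honest plays have the same helper mass $\mu$. We compute $\mu$ by simulating one honest play and \emph{set the bound of the test to $\mu+C$}. This completes the construction. The mass of the counters never exceeds $C$, so the honest play of a satisfying assignment is successful.

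\paragraph{Successful plays are honest.}
Now fix any successful play.

\begin{claim}\label{cl:mass}
At every test, the helper mass is at most the value $\mu$ of that test.
\end{claim}

\begin{proof}
If $P=1$, all tests precede Record, so the counters have mass exactly $C$. Otherwise $2^\Lambda>C$ by \eqref{eq:cond}. Each helper is lowered $\Lambda$ times after the last phase and ends at level $0$, so its level is at least $\Lambda$ at every test. The same holds in honest plays. Thus the helper mass and $\mu$ are both multiples of $2^\Lambda$, and the former is at most $\mu+C<\mu+2^\Lambda$.
\end{proof}

\begin{claim}\label{cl:level}
Every helper has level $\lambda_t$ after phase $t$, for all $t$.
\end{claim}

\begin{proof}
Let $\lambda_t+e_t(f)$ be the level of helper $f$ after phase $t$. Then $e_0(f)=e_P(f)=0$. For $0<t<P$, Claim~\ref{cl:mass} applied to the test in Close says that the average of $2^{e_t(f)}$ over all helpers is at most $1$. By the AM--GM inequality,
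\begin{equation}\label{eq:amgm}
\sum_fe_t(f)\le0,\quad\text{with equality only if $e_t(f)=0$ for all helpers $f$.}
\end{equation}

Give both counters of $G$ the color $\col(G)$. During phase $t$, give the helpers of bank $\beta$ the color $\beta+t$. The \emph{cost} of a play is the sum, over all moves of the $P$ phases, of the current color of the chosen register. All registers within a move have the same color, so all plays have the same cost.

Compare our play with any honest play. In both, the two counters of $G$ are chosen $W_G$ times in total, so the counters contribute equally. In phase $t$, our play chooses helper $f$ exactly $e_{t-1}(f)-e_t(f)$ more times than the honest play does. Writing $\beta_f$ for the bank of $f$ and summing by parts, we get
\[
0=\sum_f\sum_{t=1}^{P}(\beta_f+t)\bigl(e_{t-1}(f)-e_t(f)\bigr)=\sum_{t=1}^{P-1}\sum_fe_t(f).
\]
So equality holds in \eqref{eq:amgm} for every $t$.
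\end{proof}

By Claim~\ref{cl:level}, Claim~\ref{cl:check} applies in every phase. By Claim~\ref{cl:mass}, the test $(\gamma_1,x,j)$ then forces $\gamma_j=\gamma_1$. So all guesses for a variable $x$ have a common value $\alpha(x)$. Also by Claim~\ref{cl:level}, each reserved helper is chosen exactly three times in its phase. It is therefore chosen in Record if and only if it was not chosen in Guess, and our play is the honest play of $\alpha$. Since $c_G^1$ ends at level $0$, exactly $\tau_G$ copies of each group $G$ are true. Hence $\alpha$ solves the system.

\paragraph{Choice of parameters.}
The game has $q=O\bigl(N/g+6^g(gs+N/s)\bigr)$ registers, and its levels are at most $\max(\Delta,\Lambda+3P)$.

For the first statement, assume $N\ge6^4$ and take
\[
g=\lfloor\tfrac14\log_6N\rfloor,\qquad s=\lceil\sqrt N\rceil,\qquad\Lambda=\lfloor\log C\rfloor+1.
\]
Then \eqref{eq:cond} holds and $q=O(N/\log N+N^{3/4}\log N)=O(N/\log N)$. Since $\Delta\le N^{1/4}$ and $C\le2N\cdot2^\Delta$, all levels are $O(\sqrt N)$. In time $2^{O(\sqrt N)}$, Lemma~\ref{lem:game} yields an instance with $n=2^{O(\sqrt N)}$ and $k=\fvs(T)=O(N/\log N)$. An algorithm with running time $2^{o(k\log k)}n^{O(1)}$ would solve it in time $2^{o(N)}$, contradicting Proposition~\ref{prop:eth}.

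For the second statement, take $g=1$, $s=N$ and $\Lambda=0$, so that $P=1$. There are $O(N)$ registers with bounded levels and $O(N)$ moves of size at most two. Lemma~\ref{lem:game} gives $n=O(N)$ and $\fas(T)=O(N)$, and we conclude in the same way.
\end{proof}

\subsection{A Lower Bound for Kernels}

\begin{theorem}\label{thm:kernel}
TF parameterized by $\fvs(T)$ is \textup{WK[1]}-hard. It has no polynomial compression, and so no polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
\end{theorem}

\begin{proof}
We give a polynomial parameter transformation from the problem in Proposition~\ref{prop:clique}. We may assume that $3\le\kappa\le\nu$ and that the graph has an edge. Put $b=\lceil\log\nu\rceil$, $q=\binom\kappa2$ and $d=4b+1$.

\paragraph{From cliques to disjoint sets.}
This step uses complementary identifiers, as in \citet{DLS}. Identify the vertices with distinct $b$-bit strings. For each $i\in[\kappa]$, let $\pi_i$ permute $[\kappa]\setminus\{i\}$ in a single cycle. The universe has an element $\{i,j\}$ for each unordered pair of distinct indices in $[\kappa]$. It also has an element $(i,j,r,\beta)$ for all $i\ne j$, $r\in[b]$ and $\beta\in\{0,1\}$. Its size is $qd$. For all $i<j$ and every ordered pair $(u,v)$ of adjacent vertices, the family $\mathcal F$ contains the $d$-element set consisting of $\{i,j\}$ and
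\[
(i,j,r,u_r),\quad(i,\pi_i(j),r,1-u_r),\quad(j,i,r,v_r),\quad(j,\pi_j(i),r,1-v_r)\qquad(r\in[b]).
\]
We say that this set assigns $u$ to $i$ and $v$ to $j$.

A $\kappa$-clique gives $q$ disjoint sets. Conversely, $q$ disjoint sets include exactly one set for each pair $\{i,j\}$. The sets for $\{i,j\}$ and $\{i,\pi_i(j)\}$ can be disjoint only if they assign the same vertex to $i$. As $\pi_i$ is a single cycle, each index is assigned just one vertex, and these vertices form a $\kappa$-clique.

\paragraph{From disjoint sets to forests.}
Let $w=2^{a-1}$ be the least power of two larger than $|\mathcal F|$, and note that $|\mathcal F|\ge q$. Our instance of \textsc{Forest Fixing} has $q$ roots, each of height $a+d+1$.

In a BA of this height, call the grandchildren of the root that have height at least $a$ \emph{element positions}. Call their proper descendants \emph{filler positions}, and call the other non-root vertices \emph{set positions}. The BA has $d(d+1)/2$ element positions and $\sigma=(d+2)2^a-1$ set positions. Besides the roots, the tournament $D$ has the following players.
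\begin{itemize}
\item \emph{Set players}, each of which owns a set of elements. For each set of $\mathcal F$ there is a \emph{real} player that owns it. For each root and each $r\in[d-1]$ there is an \emph{auxiliary} player that owns $r$ new private elements. There are also $q(\sigma-d)$ \emph{blank} players that own nothing. In total there are $q\sigma+|\mathcal F|-q$ set players.
\item \emph{Elements}, namely those of the universe and the private ones. There are $qd(d+1)/2$ of them.
\item \emph{Fillers}, as many as are needed to reach $q2^{a+d+1}$ players. Their number is the number of filler positions in $q$ such BAs minus $|\mathcal F|-q$, which is positive.
\end{itemize}
The fillers and set players together form an acyclic tournament in which the fillers are strongest and the blank players are weakest. A set player beats the elements it owns and loses to all other elements. Elements beat fillers. Roots beat set players and lose to elements and fillers. The remaining arcs are arbitrary. The roots and elements form a feedback vertex set of size $O(qd^2)$.

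Suppose $\mathcal F$ has $q$ disjoint sets, which then cover the universe. Give each root one of the corresponding real players as its child of height $a+d$. For $r\in[d-1]$, give it its auxiliary player with $r$ elements as its child of height $a+r$. Put the elements that these players own in the element positions below them. The remaining set positions form full subtrees, which we fill with the blank players. The filler positions also form full subtrees. One of them has $w$ vertices, and we put the $|\mathcal F|-q<w$ unused real players in it. All places still free receive fillers. Each subtree below an element now consists of an acyclic set of players whose strongest member is a filler, and the element beats that filler. So we obtain the required BAs.

Conversely, suppose the BAs exist. Give weight $1$ to set players, weight $w$ to elements, and weight $0$ to all other players. Put
\[
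\omega(j)=1+\sum_{i=0}^{j-1}\min(2^i,w).
\]
Thus $\omega(j)=2^j$ for $j\le a$, and $\omega(a+r)=(r+2)w$ for $r\ge0$. The total weight of all players is
\begin{equation}\label{eq:weight}
q\sigma+|\mathcal F|-q+wq\,\frac{d(d+1)}2\;=\;q\sum_{j=0}^{a+d}\omega(j)+|\mathcal F|-q\;<\;q\sum_{j=0}^{a+d}\omega(j)+w.
\end{equation}

A subtree of height $j$ rooted at a set player weighs at least $\omega(j)$. Indeed, each child of its root is an element or a set player, so by induction the subtree of the child of height $i$ weighs at least $\min(2^i,w)$. If a child of height $i\ge a$ is a set player, then its subtree weighs at least $2w$, and the bound improves to $\omega(j)+w$.

All children of the $q$ roots are set players. By \eqref{eq:weight}, the improved bound can apply to none of them. In particular, the highest child of each root has $d$ elements among its children. It is therefore a real player, and these elements are its set. Every element has only one parent, so these $q$ sets are disjoint.

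Finally, $2^a\le4|\mathcal F|\le4q\nu^2$ and $2^d=O(\nu^4)$. Lemma~\ref{lem:frame} thus produces, in polynomial time, an equivalent instance of TF with $\fvs(T)=O(qd^2)=O((\kappa\log\nu)^2)$.
\end{proof}

\section{TF on Tournaments with Few Feedback Arcs}\label{sec:alg}

Let $k=\fas(T)$ and $V=V(T)$. In time $3^kn^{O(1)}$ we can find a minimum feedback arc set \citep{Book}. It yields a linear order $\prec$ on $V$ with $k$ \emph{upsets}, that is, arcs $(u,v)$ with $u\prec v$. Let $X$ consist of $v^*$ and the endpoints of the upsets, and put $x=|X|\le2k+1$. Players outside $X$ are \emph{ordinary}. Any match that involves an ordinary player is won by the player who is larger in $\prec$.

The members of $X$ cut the ordinary players into $x+1$ possibly empty intervals of $\prec$. These intervals and the singletons of $X$ are the \emph{classes}, and there are $p=2x+1$ of them. All arcs between two different classes have the same direction. This partition is also used by \citet{RS} and \citet{Blazej}.

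\begin{definition}[Profiles and pairings]
The \emph{profile} $c(W)\in\mathbb Z^p$ of a set $W\subseteq V$ lists how many players of each class belong to $W$. A \emph{pairing} of $W$ is a partition of $W$ into matches. A match is \emph{mixed} if its players belong to different classes. The set $W$ is \emph{winnable} if $|W|$ is a power of two, $v^*\in W$, and some seeding of $W$ is won by $v^*$.
\end{definition}

A round without mixed matches halves the profile exactly. We show that few mixed matches are ever needed. Normalizing a solution by exchanges among players not involved in upsets is also the method of \citet{Demand} for scheduling prescribed matches. Their normal form fixes the heights of certain players, whereas ours controls the profile after each round.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Every winnable set $W$ with $|W|\ge2$ has a pairing with at most $3x$ mixed matches whose set of winners is winnable.
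\end{lemma}

\begin{proof}
Fix a seeding of $W$ won by $v^*$. Call a player an \emph{anchor} if it belongs to $X$ or if it eliminates a member of $X$ in some round under this seeding. There are at most $2x$ anchors.

Consider the first-round matches that contain no anchor. Let $u_1\prec\dots\prec u_{2m}$ be their players and $w_1\prec\dots\prec w_m$ their winners. All of them are ordinary. The $2i$ players in the matches won by $w_1,\dots,w_i$ are all at most $w_i$, so $u_{2i}\preceq w_i$. Form a new seeding by putting $u_{2i-1}$ and $u_{2i}$ on the two leaves of the match won by $w_i$, for every $i$.

If $\{u_{2i-1},u_{2i}\}$ is mixed, then a member of $X$ lies between its two players. Each member of $X$ does so for at most one $i$. At most $2x$ first-round matches contain an anchor, so the new first round has at most $3x$ mixed matches.

It remains to show that $v^*$ still wins. For an inner node of the binary tree, let $a$ be its old winner and $a'$ its new winner. We prove by induction on the round that
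\begin{equation}\label{eq:inv}
a'=a\ \text{ if $a$ is an anchor;}\qquad\text{otherwise $a'$ is ordinary and } a'\preceq a.
\end{equation}
This holds in the first round, since a match there is either unchanged or has $a=w_i$ and $a'=u_{2i}$. Consider a later node at which $a$ used to beat $b$. Its players are now $\hat a$ and $\hat b$, the new winners of the two preceding nodes that $a$ and $b$ used to win.

If $b\in X$, then both $a$ and $b$ are anchors, and the match is unchanged. Otherwise $b$ is ordinary, so $b\prec a$. By induction, $\hat b$ is then ordinary and $\hat b\preceq b\prec a$. If $a$ is an anchor, then $\hat a=a$ beats $\hat b$. If it is not, then $\hat a$ and $\hat b$ are both ordinary and at most $a$, and so is their winner. This proves \eqref{eq:inv}. Since $v^*$ is an anchor, it wins the final.
\end{proof}

The deviations caused by mixed matches do not accumulate, because each later round halves them.

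\begin{definition}[Central profiles]
For $0\le j\le\log n$, let $\mathcal C_j$ be the set of profiles $c$ of sets of $n/2^j$ players such that $\|c-2^{-j}c(V)\|_1\le6x$.
\end{definition}

\begin{lemma}\label{lem:central}
If $(T,v^*)$ is a yes-instance, then there is a seeding won by $v^*$ such that, for every $j$, the set $W_j$ of players left after $j$ rounds has its profile in $\mathcal C_j$.
\end{lemma}

\begin{proof}
Start with $W_0=V$, and let $W_{j+1}$ be the set of winners of the pairing that Lemma~\ref{lem:exchange} gives for $W_j$. These pairings define a seeding won by $v^*$. Write $c(W_{j+1})-\frac12c(W_j)$ as a sum over the matches of the pairing. A match inside a class contributes zero, and a mixed match contributes a vector of $\ell_1$-norm one. Hence $\delta_j=\|c(W_j)-2^{-j}c(V)\|_1$ satisfies $\delta_0=0$ and $\delta_{j+1}\le\delta_j/2+3x$. By induction, $\delta_j\le6x$.
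\end{proof}

Write $c\to c'$ if a set with profile $c$ has a pairing whose winners have profile $c'$. The class of the winner of a match depends only on the classes of its players. So if one set with profile $c$ has such a pairing, then every set with profile $c$ does.

\begin{lemma}\label{lem:step}
Given a set $W$ and a profile $c'$ of $|W|/2$ players, one can decide in polynomial time whether $c(W)\to c'$, and if so find a suitable pairing of $W$.
\end{lemma}

\begin{proof}
Reject unless $c'\le c(W)$ in every coordinate. Choose any $W'\subseteq W$ with profile $c'$. Form a bipartite graph by joining $u\in W'$ to $v\in W\setminus W'$ if $u$ beats $v$ or if they belong to the same class. A perfect matching of this graph is a pairing whose winners have profile $c'$. Conversely, given such a pairing, permute the players within each class so that the winners are mapped onto $W'$. The image of the pairing is a perfect matching of the graph. So a bipartite matching algorithm suffices.
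\end{proof}

\begin{theorem}\label{thm:alg}
TF can be solved deterministically in time $2^{O(k)}n^{O(1)}$, where $k=\fas(T)$. For a yes-instance, a winning seeding is found in the same time.
\end{theorem}

\begin{proof}
Build a layered digraph with layers $\mathcal C_0,\dots,\mathcal C_{\log n}$. Using Lemma~\ref{lem:step}, join $c\in\mathcal C_j$ to $c'\in\mathcal C_{j+1}$ whenever $c\to c'$. Accept if there is a path from $c(V)$ in the first layer to $c(\{v^*\})$ in the last.

\paragraph{Running time.}
For $c\in\mathcal C_j$, the integer vector $c-\lfloor2^{-j}c(V)\rfloor$ has $\ell_1$-norm at most $6x+p$. Choosing signs and absolute values separately shows that there are at most
\[
2^p\binom{6x+2p}{p}\le2^{6x+3p}=2^{12x+3}
\]
such vectors. We enumerate them and keep those that give members of $\mathcal C_j$. The digraph is thus built and searched in time $2^{O(x)}n^{O(1)}=2^{O(k)}n^{O(1)}$.

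\paragraph{Correctness.}
By Lemma~\ref{lem:central}, every yes-instance is accepted. Conversely, given a path, start with $V$ and apply Lemma~\ref{lem:step} along each arc to the current set of survivors. This produces one pairing for each round, and hence a seeding. The last survivor has profile $c(\{v^*\})$. Since $\{v^*\}$ is a class, that survivor is $v^*$.
\end{proof}

\subsection{Consequences for Other Parameters}

The number of upsets was used only to find $\prec$ and to bound $x$. So if a ranking is supplied in which at most $x$ players take part in upsets, TF can be solved in time $2^{O(x)}n^{O(1)}$, even if there are $\Theta(x^2)$ upsets.

\citet{Liu} consider the least number of arcs that meet all cycles through in-neighbors of $v^*$, and the analogous number for out-neighbors. They solve TF in time $2^{O(s\log s)}n^{O(1)}$, where $s$ is the sum of the two numbers. Every cycle contains an in-neighbor or an out-neighbor of $v^*$, so $\fas(T)\le s$. Theorem~\ref{thm:alg} therefore improves their bound to $2^{O(s)}n^{O(1)}$.

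\section{Future Work}\label{sec:future}

\begin{enumerate}
\item We have not optimized the base of the exponential in Theorem~\ref{thm:alg}. Is time $2^xn^{O(1)}$ possible when $x$ players take part in upsets?
\item In the first part of Theorem~\ref{thm:eth}, the number of players is superpolynomial in $\fvs(T)$. What is the optimal running time when it is polynomial in $\fvs(T)$?
\item Does TF parameterized by $\fvs(T)$ belong to WK[1]? By Theorem~\ref{thm:kernel}, it would then be complete for this class.
\item \citet{Blazej} give a fixed-parameter algorithm for instances with few upsets and few uncertain matches. A version of Lemma~\ref{lem:exchange} that holds for all outcomes of the uncertain matches at once could lower its dependence on the parameters.
\end{enumerate}

\end{document}
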